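\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\rpay}[2]{\mathcal{R}(#1,#2)}
\newcommand{\cpay}[2]{\mathcal{C}(#1,#2)}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\xh}{\hat{\mathbf{x}}}
\newcommand{\yh}{\hat{\mathbf{y}}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}

\title{1/3-Approximate Nash Equilibria in Bimatrix Games\\ from a Single Zero-Sum Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deligkas, Fasoulakis, and Markakis proved that a $(\frac13+\delta)$-Nash equilibrium of a bimatrix game can be computed in polynomial time, for every constant $\delta>0$. Their proof combines the descent procedure of Tsaknakis and Spirakis with a long case analysis, and the recent improvement of the constant by Li and Li builds on the same descent. We give a short proof that uses no descent and allows $\delta=0$. The algorithm solves one zero-sum game, which extends a game that Soleymani, Jaillet, and Farina introduced for the symmetric case. If its value is at most $\frac13$, the minimizer's strategy gives a $\frac13$-Nash equilibrium. Otherwise, one of two explicit profiles built from the maximizer's strategy does. The only outside result we use is that zero-sum games can be solved in polynomial time.
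\end{abstract}

\section{Introduction}

Every finite game has a Nash equilibrium~\cite{Nas51}, but finding one is PPAD-complete already for two players~\cite{DGP06,CDT09}. It is therefore natural to settle for an \emph{$\eps$-Nash equilibrium} ($\eps$-NE), a profile in which no player gains more than $\eps$ by deviating, with payoffs scaled to $[0,1]$. Quasi-polynomial time is enough for every constant $\eps>0$~\cite{LMM03}, and it is necessary for small constants under the exponential-time hypothesis for PPAD~\cite{Rub16}. The question is which constants can be reached in polynomial time.

The first guarantees were $3/4$~\cite{KPS06}, $1/2$~\cite{DMP09}, $0.382+\delta$~\cite{DMP07}, and $0.364$~\cite{BBM10}. Tsaknakis and Spirakis~\cite{TS08} then obtained $0.3393+\delta$ by a descent on the maximum regret, which solves a sequence of linear programs until it reaches an approximately stationary point. Deligkas, Fasoulakis, and Markakis~\cite{DFM23} reached $\frac13+\delta$ by changing how the output is built from that point. Their proof has two costly parts. One is the convergence of the descent, which they import from~\cite{TS08}. The other is a five-case analysis, whose two hardest cases each split into four subcases and call for several polynomial inequalities.

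Two later algorithms also imply their theorem. Li, Li, and Deng~\cite{LLD25} report a different $(\frac13+\delta)$-algorithm, whose guarantee is certified by computer. Li and Li~\cite{LL26} obtain the better guarantee of about $0.30954+\delta$. They keep the descent, add further optimization steps after it, and accompany their analysis with proof-checking programs.

For \emph{symmetric} games a much shorter argument is available. Soleymani, Jaillet, and Farina~\cite{SJF26}, on their way to a bound of $1-1/\sqrt2+\delta$ for that class, observe that a single zero-sum game, their \emph{saddle-gap game}, already yields a $\frac13$-NE.

\paragraph*{Our contribution.}
We show that a single zero-sum game yields a $\frac13$-NE in every bimatrix game. This proves the theorem of~\cite{DFM23}, without the additive $\delta$. The constant is weaker than that of~\cite{LL26}; what we offer is the simplicity of the proof, which has two steps.
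\begin{itemize}
\item We replace the descent by a two-matrix version of the saddle-gap game (Section~\ref{sec:game}). The relaxation behind this game, and the idea of playing the maximizer's marginals back against the maximizer, come from~\cite{SJF26}. Without symmetry, the maximizer puts weights $P$ and $Q$ on the two players, and the direct analogue of their argument works only when $P=Q$.
\item We handle unequal weights with two profiles (Section~\ref{sec:construction}). Their shapes are known: in one, as in~\cite{TS08}, a player mixes two strategies that are already at hand, and in the other, as in Case~4.1 of~\cite{DFM23}, she mixes in one additional strategy. The new ingredients are to read the mixing coefficients directly from $P$ and $Q$, and to pick the additional strategy by a threshold test. Each profile is then verified in a few lines, and the hardest inequality needed is $s+1/s\ge2$.
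\end{itemize}

\paragraph*{Further related work.}
Auxiliary zero-sum games were used for approximate equilibria by Bosse, Byrka, and Markakis~\cite{BBM10}, and later by Czumaj, Fasoulakis, and Jurdzi\'nski~\cite{CFJ17}, whose algorithm returns either a $\frac13$-NE or a $\frac12$-well-supported equilibrium. The first $(\frac13+\delta)$-algorithm for symmetric games is due to Kontogiannis and Spirakis~\cite{KS11}. Chen et al.~\cite{CDHLL23} showed that the analyses of~\cite{TS08} and~\cite{DFM23} are tight.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $\Delta^n$ for the set of probability distributions on $[n]$, and $e_i$ for the distribution concentrated on $i$. A bimatrix game is a pair of matrices $R,C\in[0,1]^{n\times n}$ with rational entries. (A rectangular game can be made square by duplicating a row or column as often as needed.) At a profile $(\xbf,\ybf)\in\Delta^n\times\Delta^n$, the row player earns $\rpay{\xbf}{\ybf}=\xbf^TR\ybf$ and the column player earns $\cpay{\xbf}{\ybf}=\xbf^TC\ybf$. Their \emph{regrets} are
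\[
\max_i\rpay{e_i}{\ybf}-\rpay{\xbf}{\ybf}
\qquad\text{and}\qquad
\max_j\cpay{\xbf}{e_j}-\cpay{\xbf}{\ybf},
\]
and the profile is an $\eps$-NE if neither exceeds $\eps$. Since no payoff exceeds $1$, \emph{a player who earns at least $\frac23$ has regret at most $\frac13$.}

We use the minimax theorem~\cite{vN28} together with polynomial-time linear programming~\cite{Kha79}, in the following form.

\medskip
\noindent{\bf Fact.}
Given the rational payment matrix of a finite zero-sum game, one can compute in polynomial time a number $\gamma$ (the \emph{value}) and \emph{optimal} mixed strategies for both sides. The minimizer's strategy makes the expected payment at most $\gamma$ against every opposing strategy, and the maximizer's strategy makes it at least $\gamma$ against every opposing strategy.

\section{The auxiliary zero-sum game}
\label{sec:game}

The regrets are hard to minimize because of the bilinear terms $\rpay{\xbf}{\ybf}$ and $\cpay{\xbf}{\ybf}$. Following~\cite{SJF26}, we replace these terms by the lower bounds $\min_j\rpay{\xbf}{e_j}$ and $\min_i\cpay{e_i}{\ybf}$. Minimizing the larger of the two resulting expressions amounts to solving the following game.

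\begin{tcolorbox}[title={Auxiliary Zero-Sum Game}]
The minimizer picks a pair $(k,l)\in[n]^2$. The maximizer picks a pair $(i,j)\in[n]^2$ and a label, $\row$ or $\col$. The minimizer pays
\[
R_{il}-R_{kj}\quad\text{if the label is $\row$},
\qquad\qquad
C_{kj}-C_{il}\quad\text{if the label is $\col$}.
\]
\end{tcolorbox}

\noindent
We compute the value $\gamma$ and a pair of optimal strategies, and we keep only the following data.
\begin{itemize}
\item From the minimizer: the distributions $\xbf$ of $k$ and $\ybf$ of $l$.
\item From the maximizer: the probability $P$ of the label $\row$ and, conditioned on that label, the distributions $\wbf$ of $i$ and $\yh$ of $j$.
\item From the maximizer: the probability $Q=1-P$ of the label $\col$ and, conditioned on that label, the distributions $\xh$ of $i$ and $\zbf$ of $j$.
\end{itemize}
If a label has probability zero, its two distributions are chosen arbitrarily. Each side's optimality gives one lemma.

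\begin{lemma}
\label{lem:min}
The profile $(\xbf,\ybf)$ is a $\gamma$-NE.
\end{lemma}

\begin{proof}
The minimizer's strategy is optimal, so for all $i,j\in[n]$,
\[
\rpay{e_i}{\ybf}-\rpay{\xbf}{e_j}\le\gamma
\qquad\text{and}\qquad
\cpay{\xbf}{e_j}-\cpay{e_i}{\ybf}\le\gamma .
\]
Average the first inequality over $j$ drawn from $\ybf$, and the second over $i$ drawn from $\xbf$.
\end{proof}

\begin{lemma}
\label{lem:max}
If $\gamma>\frac13$, then
\begin{align}
P\cdot\rpay{\wbf}{\zbf}&>\tfrac13, \label{eq:row}\\
Q\cdot\cpay{\xbf'}{\zbf}&>\tfrac13+P\cdot\big(\rpay{\xbf'}{\yh}-\rpay{\wbf}{\yh}\big)
\qquad\text{for every }\xbf'\in\Delta^n. \label{eq:col}
\end{align}
In particular, $Q\cdot\cpay{\wbf}{\zbf}>\frac13$, and both $P$ and $Q$ are positive.
\end{lemma}

\begin{proof}
Let the minimizer draw $k$ from any $\xbf'\in\Delta^n$ and $l$ from any $\ybf'\in\Delta^n$. The maximizer's strategy is optimal, so
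\[
P\cdot\big(\rpay{\wbf}{\ybf'}-\rpay{\xbf'}{\yh}\big)
+Q\cdot\big(\cpay{\xbf'}{\zbf}-\cpay{\xh}{\ybf'}\big)\ \ge\ \gamma\ >\ \tfrac13 .
\]
For $(\xbf',\ybf')=(\xh,\zbf)$ the second bracket vanishes, and $\rpay{\xh}{\yh}\ge0$ gives~\eqref{eq:row}. For $\ybf'=\yh$, the bound $\cpay{\xh}{\yh}\ge0$ gives~\eqref{eq:col}. The last sentence of the lemma follows from~\eqref{eq:row} and from~\eqref{eq:col} with $\xbf'=\wbf$.
\end{proof}

\section{The Strategy-construction Phase}
\label{sec:construction}

We may assume that $P\ge Q$. Indeed, exchanging the two players, that is, passing to the game $(C^T,R^T)$, changes the auxiliary game only by the renaming $k\leftrightarrow l$, $i\leftrightarrow j$, $\row\leftrightarrow\col$. So if $P<Q$, we exchange the players, keep the same optimal strategies under their new names, and exchange the players back in the output.

\begin{tcolorbox}[title={Strategy-construction Phase}]
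{\bf Input:} The value $\gamma$ and the data of Section~\ref{sec:game}, with $P\ge Q$.

\smallskip
For every $i\in[n]$, let
\[
a_i=\rpay{e_i}{\zbf}-\rpay{\wbf}{\zbf},
\qquad
b_i=\rpay{e_i}{\yh}-\rpay{\wbf}{\yh}.
\]

{\bf 1.} If $\gamma\le\frac13$, return $(\xbf,\ybf)$.

\smallskip
{\bf 2.} Else, if some row $i$ has $a_i\ge\frac13$ and $b_i\ge-\frac13$, return $(\xbf^*,\zbf)$, where
\[
\xbf^*=\tfrac{Q}{P}\cdot\wbf+\tfrac{P-Q}{P}\cdot e_i .
\]

{\bf 3.} Else, return $(\wbf,\ybf^*)$, where
\[
\ybf^*=2Q\cdot\zbf+(P-Q)\cdot\yh .
\]
\end{tcolorbox}

\noindent
Both $\xbf^*$ and $\ybf^*$ are mixed strategies, because $P\ge Q\ge0$ and $P+Q=1$.

\begin{theorem}
\label{thm:main}
A $\frac13$-Nash equilibrium of any bimatrix game can be computed in polynomial time. In particular, so can a $(\frac13+\delta)$-Nash equilibrium, for every $\delta>0$.
\end{theorem}

The algorithm solves one zero-sum game of size $2n^2\times n^2$ and then evaluates explicit formulas, so it runs in polynomial time. Case~1 is correct by Lemma~\ref{lem:min}. To prove the theorem, it remains to check Cases~2 and~3, in which $\gamma>\frac13$ and Lemma~\ref{lem:max} applies.

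\medskip
\noindent{\bf Intuition and Roadmap.}
At $(\wbf,\zbf)$ the players earn more than $\frac1{3P}$ and $\frac1{3Q}$, respectively. If $P=Q=\frac12$, both earn more than $\frac23$ and we are done. If $P>Q$, the row player may fall short, but the column player has a surplus that we can spend in two ways. The first is to move the row player towards a row $i$ that does much better against $\zbf$. By~\eqref{eq:col}, the column player can afford this unless row $i$ does badly against $\yh$ (Lemma~\ref{lem:case2}). If every such row does badly against $\yh$, we instead move the column player towards $\yh$, which makes all of them less attractive (Lemma~\ref{lem:case3}).

\subsection{Case 2 of the Strategy-construction Phase}

\begin{lemma}
\label{lem:case2}
In Case 2, both players earn more than $\frac23$ at $(\xbf^*,\zbf)$, so this profile is a $\frac13$-NE.
\end{lemma}

\begin{proof}
We have $P\cdot(\xbf^*-\wbf)=(P-Q)\cdot(e_i-\wbf)$ and $P+Q=1$. Hence~\eqref{eq:row} and $a_i\ge\frac13$ give
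\[
P\cdot\rpay{\xbf^*}{\zbf}=P\cdot\rpay{\wbf}{\zbf}+(P-Q)\,a_i>\frac13+\frac{P-Q}{3}=\frac{2P}{3},
\]
while~\eqref{eq:col} with $\xbf'=\xbf^*$ and $b_i\ge-\frac13$ give
\[
Q\cdot\cpay{\xbf^*}{\zbf}>\frac13+(P-Q)\,b_i\ge\frac13-\frac{P-Q}{3}=\frac{2Q}{3}.\qedhere
\]
\end{proof}

\subsection{Case 3 of the Strategy-construction Phase}

\begin{lemma}
\label{lem:case3}
In Case 3, the profile $(\wbf,\ybf^*)$ is a $\frac13$-NE.
\end{lemma}

\begin{proof}
The column player earns at least $2Q\cdot\cpay{\wbf}{\zbf}$, which exceeds $\frac23$ by Lemma~\ref{lem:max}. By deviating to a row $i$, the row player gains
\[
\rpay{e_i}{\ybf^*}-\rpay{\wbf}{\ybf^*}=2Q\,a_i+(P-Q)\,b_i .
\]

Suppose that $a_i<\frac13$. Inequality~\eqref{eq:col} with $\xbf'=e_i$, together with $\cpay{e_i}{\zbf}\le1$ and $Q\le\frac12\le P$, gives
$P\,b_i<Q-\frac13\le\frac16\le\frac P3$.
So $b_i<\frac13$ as well, and the gain, being a convex combination of $a_i$ and $b_i$, is less than $\frac13$.

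Suppose that $a_i\ge\frac13$. Then $b_i<-\frac13$, since Case~2 does not apply. By~\eqref{eq:row} and $\frac PQ+\frac QP\ge2$,
\[
3a_i\le3-3\,\rpay{\wbf}{\zbf}<3-\frac1P=2-\frac QP\le\frac PQ .
\]
So the gain is less than $\frac{2P}{3}-\frac{P-Q}{3}=\frac13$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Cases~2 and~3 use the auxiliary game only through~\eqref{eq:row} and~\eqref{eq:col}. By~\cite[Lemma~2]{DFM23}, a $\delta$-stationary point with maximum regret above $\frac13+\delta$ supplies the same two inequalities, with $P,Q,\wbf,\zbf$ taken from its dual solution and $\yh$ equal to the stationary column strategy. Thus Lemmas~\ref{lem:case2} and~\ref{lem:case3} can also replace the case analysis of~\cite{DFM23} within the original framework.
\end{remark}

\section{Discussion}

For the guarantee $\frac13$, all that is needed from a stationary point is the pair of inequalities in Lemma~\ref{lem:max}, and the minimax theorem provides them directly. Our analysis is tight for the algorithm as stated. If $R=C$ is the $2\times2$ matrix with rows $(\frac23,\frac23)$ and $(0,0)$, the maximizer's best reply earns $\frac23\max\{x_1,x_2\}$. So $\gamma=\frac13$ and $\xbf=(\frac12,\frac12)$, and Case~1 returns a profile with regret exactly $\frac13$.

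For symmetric games, Soleymani, Jaillet, and Farina~\cite{SJF26} go below $\frac13$ by repeatedly repairing the maximizer's strategy. It would be interesting to know whether such repairs can be carried out when $P\ne Q$, and whether they lead to a short proof of a bound as good as that of~\cite{LL26}.

\begin{thebibliography}{99}

\bibitem{BBM10}
Hartwig Bosse, Jaroslaw Byrka, and Evangelos Markakis.
\newblock New algorithms for approximate Nash equilibria in bimatrix games.
\newblock {\em Theoretical Computer Science}, 411(1):164--173, 2010.

\bibitem{CDT09}
Xi Chen, Xiaotie Deng, and Shang-Hua Teng.
\newblock Settling the complexity of computing two-player Nash equilibria.
\newblock {\em Journal of the ACM}, 56(3), 2009.

\bibitem{CDHLL23}
Zhaohua Chen, Xiaotie Deng, Wenhan Huang, Hanyu Li, and Yuhao Li.
\newblock On tightness of Tsaknakis-Spirakis descent methods for approximate Nash equilibria.
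\newblock {\em Information and Computation}, 293:105046, 2023.

\bibitem{CFJ17}
Artur Czumaj, Michail Fasoulakis, and Marcin Jurdzi\'nski.
\newblock Zero-sum game techniques for approximate Nash equilibria.
\newblock In {\em Proceedings of AAMAS}, 2017.

\bibitem{DGP06}
Constantinos Daskalakis, Paul~W. Goldberg, and Christos~H. Papadimitriou.
\newblock The complexity of computing a Nash equilibrium.
\newblock In {\em Proceedings of STOC}, pages 71--78, 2006.

\bibitem{DMP07}
Constantinos Daskalakis, Aranyak Mehta, and Christos Papadimitriou.
\newblock Progress in approximate Nash equilibria.
\newblock In {\em Proceedings of EC}, pages 355--358, 2007.

\bibitem{DMP09}
Constantinos Daskalakis, Aranyak Mehta, and Christos Papadimitriou.
\newblock A note on approximate Nash equilibria.
\newblock {\em Theoretical Computer Science}, 410(17):1581--1588, 2009.

\bibitem{DFM23}
Argyrios Deligkas, Michail Fasoulakis, and Evangelos Markakis.
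\newblock A polynomial-time algorithm for 1/3-approximate Nash equilibria in bimatrix games.
\newblock {\em ACM Transactions on Algorithms}, 19(4):31:1--31:17, 2023.
\newblock Lemma and case numbers refer to arXiv:2204.11525.

\bibitem{Kha79}
Leonid~G. Khachiyan.
\newblock A polynomial algorithm in linear programming.
\newblock {\em Doklady Akademii Nauk SSSR}, 244(5):1093--1096, 1979.

\bibitem{KPS06}
Spyros~C. Kontogiannis, Panagiota~N. Panagopoulou, and Paul~G. Spirakis.
\newblock Polynomial algorithms for approximating Nash equilibria of bimatrix games.
\newblock In {\em Proceedings of WINE}, pages 286--296, 2006.

\bibitem{KS11}
Spyros~C. Kontogiannis and Paul~G. Spirakis.
\newblock Approximability of symmetric bimatrix games and related experiments.
\newblock In {\em Proceedings of SEA}, pages 1--20, 2011.

\bibitem{LL26}
Dongchen Li and Hanyu Li.
\newblock A simple algorithm breaking the 1/3 barrier for approximate Nash equilibria in bimatrix games.
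\newblock arXiv:2610.05317, 2026.

\bibitem{LLD25}
Hanyu Li, Dongchen Li, and Xiaotie Deng.
\newblock Discovering expert-level Nash equilibrium algorithms with large language models.
\newblock arXiv:2508.11874, 2025.

\bibitem{LMM03}
Richard Lipton, Evangelos Markakis, and Aranyak Mehta.
\newblock Playing large games using simple strategies.
\newblock In {\em Proceedings of EC}, pages 36--41, 2003.

\bibitem{Nas51}
John Nash.
\newblock Non-cooperative games.
\newblock {\em Annals of Mathematics}, 54(2):286--295, 1951.

\bibitem{Rub16}
Aviad Rubinstein.
\newblock Settling the complexity of computing approximate two-player Nash equilibria.
\newblock In {\em Proceedings of FOCS}, pages 258--265, 2016.

\bibitem{SJF26}
Ashkan Soleymani, Patrick Jaillet, and Gabriele Farina.
\newblock Breaking the 1/3 barrier for approximate Nash equilibria in symmetric bimatrix games.
\newblock arXiv:2610.25524, 2026.

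\bibitem{TS08}
Haralampos Tsaknakis and Paul~G. Spirakis.
\newblock An optimization approach for approximate Nash equilibria.
\newblock {\em Internet Mathematics}, 5(4):365--382, 2008.

\bibitem{vN28}
John von Neumann.
\newblock Zur Theorie der Gesellschaftsspiele.
\newblock {\em Mathematische Annalen}, 100:295--320, 1928.

\end{thebibliography}

\end{document}
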